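\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Point Line Cover Below $k^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exact algorithms for covering $n$ points by $k$ lines, or,
dually, hitting $n$ lines with $k$ points. Since 2010, the best known
dependence on $k$ has been $k^{(1-o(1))k}$. We lower the constant in
the exponent. The Coppersmith--Winograd bound on matrix multiplication
gives time $k^{0.941k}n^{O(1)}$; the most recent bounds give
$k^{0.929k}n^{O(1)}$ for real points and $k^{0.918k}n^{O(1)}$ for
rational points. For covering by hyperplanes in any fixed dimension
$d$, we improve $k^{(d-1-o(1))k}$ to $k^{(d-1-\eps_d)k}$, for a
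constant $\eps_d>0$. Corresponding improvements follow for circles,
conics and graphs of polynomials.

\medskip\noindent
{\bf Keywords} set cover $\cdot$ point line cover $\cdot$
parameterized algorithms
\end{abstract}

\section{Introduction}

In a {\em geometric set cover problem}, a finite set of points is to be
covered by as few shapes of a given kind as possible. One of the oldest
examples is {\em point line cover} (PLC): given a set $P$ of $n$ points
in the plane and an integer $k$, decide whether some $k$ lines cover
$P$. By duality, this is also the problem of hitting $n$ lines with $k$
points. In {\em hyperplane cover}, the points lie in $\R^d$ and are to
be covered by $k$ hyperplanes.

PLC is NP-hard~\cite{MT}, and it is a textbook example of a
fixed-parameter tractable problem~\cite{book}. A simple search solves it
in time $O^*(2^{O(k)}k^k)$, where $O^*(\cdot)$ omits factors polynomial
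in the input size: take an uncovered point, and either start a new line
at it or use it to complete one of the lines already started. The best
known bound, $O^*((Ck/\log k)^k)$~\cite{ABDN}, gains a logarithmic
factor per line. It has remained open whether one can gain a polynomial
factor per line, that is, achieve time $O^*(k^{(1-\eps)k})$. We show
that one can, and we answer the corresponding question in every fixed
dimension.

\paragraph{Our results.}
Let $\omega<3$ be such that $N\times N$ matrices can be multiplied in
time $N^{\omega+o(1)}$. Our algorithms are deterministic and use
exponential space. Real input is handled in the real RAM model.

(1) PLC can be solved in time $O^*(k^{(\alpha+o(1))k})$, where
\[
\alpha=\Big(\frac{2}{3+\omega}\Big)^{\frac{3-\omega}{3+3\omega}}<1 .
\]
The classical value $\omega=2.376$~\cite{CW} gives $\alpha<0.941$. The
recently reported value $\omega=9/4$ (see~\cite[Section~1]{FPS}) gives
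$\alpha=(8/21)^{1/13}<0.929$.

(2) For points with rational coordinates, recent bounds on rectangular
matrix multiplication improve the constant to $(7/18)^{1/11}<0.918$.

(3) For every fixed $d$, there is an $\eps_d>0$ such that hyperplane
cover in $\R^d$ can be solved in time $O^*(k^{(d-1-\eps_d)k})$. The same
bound holds for covering planar points by circles ($d=3$), by conics
($d=5$), and by graphs of polynomials of degree less than $d$. These
results use recent algorithms for detecting hypercliques.

\paragraph{Related Work.}
Langerman and Morin~\cite{LM} solved hyperplane cover in time
$O^*(k^{dk})$, by a search that grows $k$ flats one point at a time.
Wang, Li and Chen~\cite{WLC} reduced this to $O^*(k^{(d-1)k}/1.3^k)$.
Afshani, Berglin, van Duijn and Nielsen~\cite{ABDN} obtained
$O^*((Ck/\log k)^{(d-1)k})$ for curves with $d$ degrees of freedom, and
$O^*((Ck^2/\log^{1/5}k)^k)$ for planes in $\R^3$. They guess the members
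of a cover in order of decreasing richness, and use incidence bounds to
limit the number of choices. The first stage of our algorithm is their
branching scheme. Kratsch, Philip and Ray~\cite{KPR} showed that the
standard kernel for PLC, with $k^2$ points, is essentially optimal unless
the polynomial hierarchy collapses. Bentert et al.~\cite{BFG} study
variants in which the dimension is unbounded or the points need only be
close to the lines.

The closest work is that of Fomin, Peng and Saurabh~\cite{FPS}, who
measure the running time in terms of $n$. They improve the $O^*(2^n)$
bound of~\cite{ABDN} to $O^*(2^{7n/8+o(n)})$, and to
$O^*(2^{6n/7+o(n)})$ for rational points. They find three large groups
of input points such that essentially no line meets all three, and then
evaluate an inclusion--exclusion sum by matrix multiplication. Their
groups come from six-sector partitions, from a coloring by the Fano
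plane, and, for other shapes, from simplicial partitions combined with
hyperclique algorithms. We borrow all three devices. Their bounds do not
improve the dependence on $k$, since a kernel may have $k^2$ points. We
apply the devices in the dual, to the unknown lines of a cover. Each line
is weighted by the number of bits needed to name it, and branching is
used to keep these weights small. The reduction of an exhaustive search
to triangle detection goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP}
and Williams~\cite{W}.

\section{Covering with Lines}\label{sec:lines}

\begin{theorem}\label{thm:lines}
PLC can be solved in time $O^*(k^{(\alpha+o(1))k})$, where
$\alpha=(2/(3+\omega))^{(3-\omega)/(3+3\omega)}$.
\end{theorem}

The algorithm has two stages. Stage~1 guesses the lines of a cover that
account for many points. There are few candidates for such lines, so
they are cheap to guess. Afterwards few points remain, and hence there
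are also few candidates for the other lines. Stage~2 guesses about half
of these other lines. The rest form three groups, and each uncovered
point can be covered by only two of the groups. Choosing the groups is
therefore a triangle detection problem. The exponent $\alpha$ results
from passing from Stage~1 to Stage~2 at the right moment.

We first apply the standard kernelization. A line through more than $k$
points belongs to every cover of size $k$, so we take it, delete its
points and decrement $k$. When no such line is left, we reject if there
are more than $k^2$ points. We may assume that $k\ge2$, and we put
$\lambda=\lceil\log_2k\rceil$.

We often choose several unordered sets, of total size at most $k$. If
$m_1,\dots,m_T$ are nonnegative integers with sum $m\le k$, then
\begin{equation}\label{eq:multi}
\prod_{i=1}^T\frac{k^{m_i}}{m_i!}
=\frac{k^m}{m!}\binom{m}{m_1,\dots,m_T}\le(eT)^k .
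\end{equation}
For $T=(\log k)^{O(1)}$, this is $k^{o(k)}$, and so is the number of
vectors $(m_1,\dots,m_T)$.

\subsection{Guessing the Rich Lines}

For each $p\in P$, fix a {\em private line} that contains $p$ and no
other point of $P$. For $Q\subseteq P$, let $L_0(Q)$ be the set of
private lines of the points of $Q$. For $j\ge1$, let $L_j(Q)$ be the set
of lines containing at least $2^j$ points of $Q$.

\begin{lemma}\label{lem:list}
If $0\le j\le J\le\lambda$ and $|Q|<k2^{J+1}$, then
$|L_j(Q)|=O(k\cdot2^{\lambda+2J-3j})$.
\end{lemma}

\begin{proof}
By the Szemer\'edi--Trotter theorem~\cite{ST}, for $r\ge2$ there are
$O(|Q|^2/r^3+|Q|/r)$ lines containing at least $r$ points of $Q$. Hence
$|L_j(Q)|=O(k^22^{2J-3j}+k2^{J-j})$, and this is trivially true for
$j=0$. Both terms obey the stated bound, since $k\le2^\lambda$ and
$2j\le\lambda+J$.
\end{proof}

Suppose that $P$ has a cover by at most $k$ lines. We go through its
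lines in {\em phases} $j=\lambda,\lambda-1,\dots,0$. In phase $j$, as
long as some line of the cover contains at least $2^j$ points that are
still uncovered, we take that line. Let $Q_j$ be the set of uncovered
points at the start of phase $j$, and let $k_j$ be the number of lines
taken in this phase. Every line of the cover contains fewer than
$2^{j+1}$ points of $Q_j$, so
\begin{equation}\label{eq:size}
|Q_j|<k2^{j+1}.
\end{equation}
A line taken in phase $0$ covers only one new point, and we replace it
by the private line of that point. Thus, for every $j$, the lines of
phase $j$ belong to $L_j(Q_j)$.

The algorithm tries each of the $k^{o(k)}$ vectors
$(k_0,\dots,k_\lambda)$ with sum at most $k$. For each vector it selects
a threshold $J\in\{0,\dots,\lambda\}$, as described in
Section~\ref{sec:threshold}. In Stage~1, for $j=\lambda,\dots,J+1$ in
turn, it tries every set of $k_j$ lines from $L_j(Q_j)$, and deletes
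their points to obtain $Q_{j-1}$. A branch is abandoned as soon as it
violates~\eqref{eq:size}.

Lemma~\ref{lem:list}, applied with both indices equal to $j$, gives
$|L_j(Q_j)|=O(k2^{\lambda-j})$. By~\eqref{eq:multi}, the number of
branches, and the time to generate them, are at most
\begin{equation}\label{eq:stage1}
2^{V}k^{o(k)},\qquad\text{where}\quad V=\sum_{j>J}k_j(\lambda-j).
\end{equation}

\subsection{Splitting the Lines of a Cover}

Let $L$ be a finite set of lines. A {\em split} of $L$ is a triple
$(A,B,C)$ of disjoint subsets of $L$ such that at most three points of
the plane lie simultaneously on a line of $A$, a line of $B$ and a line
of $C$. We call these points {\em exceptional}. Suppose that the lines
of some $S\subseteq L$ have nonnegative weights, each at most $h$, with
sum $W$. A split has {\em shape} $(a,b,c)$ for $S$ if the weights of
$S\cap A$, $S\cap B$ and $S\cap C$ are at least $aW-4h$, $bW-4h$ and
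$cW-4h$, respectively.

In our application $S$ is unknown, so we need a short list of splits
that serves every $S$.

\begin{lemma}\label{lem:split}
Given $L$, one can compute in polynomial time a list of splits of $L$
that contains, for every weighted $S\subseteq L$, a split of shape
$(\frac16,\frac16,\frac16)$.
\end{lemma}

\begin{proof}
Choose an origin that lies on no line of $L$, and represent the line
$\{x:u\cdot x=1\}$ by the point $u$. The lines through a point $p$ are
then represented by points on the dual line $\{u:u\cdot p=1\}$. Perturb
the representing points so that no three are collinear, while every
non-collinear triple keeps its orientation. There are $O(|L|^4)$ subsets
of the perturbed points that are cut out by intersections of two open
halfplanes. We list every triple of such subsets that is a split of $L$.

Fix $S$; we may assume that $W>0$. Spread the weight of each line of $S$
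uniformly over a disk around its perturbed point, with disks so small
that no line meets three of them. By the six-sector
theorem~\cite{BB,Ceder}, every finite, absolutely continuous measure in
the plane is divided into six equal parts by some three concurrent lines.
Let $A$, $B$ and $C$ consist of the lines of $L$ whose perturbed points
lie in the first, third and fifth open sector, in counterclockwise order.
The boundary of a sector meets at most four disks. Hence each of
$S\cap A$, $S\cap B$ and $S\cap C$ has weight at least $W/6-4h$.

It remains to show that $(A,B,C)$ is a split. A triangle with one vertex
in each of the three sectors contains their common apex in its interior,
and is oriented counterclockwise. For the unperturbed points, it follows
that every triple $(u,v,w)\in A\times B\times C$ is counterclockwise or
collinear.

Suppose that such a triple lies on a line $m$, with $v$ between $u$ and
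$w$, and direct $m$ from $u$ to $w$. By varying one member of the triple
at a time, we see that $A$ and $C$ lie in the closed halfplane to the
left of $m$, and that $B$ lies in the closed halfplane to the right. If
$(u',v',w')\in A\times B\times C$ is any collinear triple with $v'$
strictly between $u'$ and $w'$, then all three of its points must lie on
$m$. So at most one dual line carries a triple whose middle point is in
$B$. The same holds for $A$ and for $C$, by cyclic symmetry. There are
therefore at most three exceptional points.
\end{proof}

\subsection{Finding the Remaining Lines}

Consider a branch of Stage~1. It leaves a set $Q=Q_J$ of fewer than
$k2^{J+1}$ points, to be covered by $k'=\sum_{j\le J}k_j$ lines. A
{\em labeled line} is a line of $L_j(Q)$ together with its label $j$,
for some $j\le J$. Its {\em weight} is the integer
\[
w_j=\lambda+2J-3j\in[0,3\lambda].
\]
Let $L=\bigcup_{j\le J}L_j(Q)$ and $W=\sum_{j\le J}k_jw_j$. In the
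correct branch, $Q$ is covered by a set $S$ of $k'$ distinct lines, with
labels of total weight $W$.

By Lemma~\ref{lem:list}, there are $O(k2^{w_j})$ lines with label $j$.
Thus, by~\eqref{eq:multi}, for every $u\ge0$,
\begin{equation}\label{eq:count}
\#\{\text{sets of at most $k$ labeled lines with total weight at most $u$}\}
\le2^uk^{o(k)}.
\end{equation}
These sets form a family closed under taking subsets, so they can be
listed in polynomial time per set.

Let $\omega(a,b,c)$ be the exponent for multiplying an $N^a\times N^b$
matrix by an $N^b\times N^c$ matrix, and put
\[
\gamma(a,b,c)=1-a-b-c+\omega(a,b,c).
\]

\begin{lemma}\label{lem:stage2}
Fix $a,b,c>0$ with $a+b+c\le1$. Given a split $(A,B,C)$ of $L$, an
algorithm running in time $2^{\gamma(a,b,c)W}k^{o(k)}$ either returns a
cover of $Q$ by at most $k'$ lines or reports failure. It returns a cover
whenever a set $S$ as above exists and the split has shape $(a,b,c)$ for
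$S$, with $h=3\lambda$.
\end{lemma}

\begin{proof}
Try every set $D$ of labeled lines of weight at most
$(1-a-b-c)W+21h$, and all nonnegative integers $k_A,k_B,k_C$, subject to
$|D|+k_A+k_B+k_C\le k'$. Skip the choice if $D$ leaves an exceptional
point of $Q$ uncovered. Otherwise, partition the points of $Q$ not
covered by $D$ into sets $Q_{AB}$, $Q_{BC}$ and $Q_{CA}$ that meet no
line of $C$, of $A$ and of $B$, respectively.

Build a tripartite graph. The vertices of the first part are the sets
$X$ of at most $k_A$ labeled lines from $A$, of total weight at most
$aW$. The vertices $Y$ and $Z$ of the other two parts are defined in the
same way, from $(B,k_B,b)$ and $(C,k_C,c)$. Join $X$ to $Y$ if $X\cup Y$
covers $Q_{AB}$, join $Y$ to $Z$ if $Y\cup Z$ covers $Q_{BC}$, and join
$Z$ to $X$ if $Z\cup X$ covers $Q_{CA}$. If there is a triangle
$(X,Y,Z)$, return $D\cup X\cup Y\cup Z$. This is a cover of $Q$ by at
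most $k'$ lines.

Now suppose that the split has shape $(a,b,c)$ for $S$. Set aside at
most three lines of $S$ that cover the exceptional points of $Q$. The
remaining lines of $S\cap A$ have weight at least $aW-7h$. By dropping
lines one at a time, we obtain a subset $X$ with weight between $aW-7h$
and $aW$. Choose $Y$ and $Z$ likewise, and let
$D=S\setminus(X\cup Y\cup Z)$. The algorithm tries this $D$, with
$k_A=|X|$, $k_B=|Y|$ and $k_C=|Z|$. A point of $Q_{AB}$ is covered by
$S$ but not by $D\cup Z$, so it is covered by $X\cup Y$. The same
argument applies to $Q_{BC}$ and $Q_{CA}$. Hence $(X,Y,Z)$ is a triangle.

By~\eqref{eq:count}, there are at most $2^{(1-a-b-c)W}k^{o(k)}$ choices
of $D$, and the three parts have at most $2^{aW}k^{o(k)}$,
$2^{bW}k^{o(k)}$ and $2^{cW}k^{o(k)}$ vertices. One matrix product
detects a triangle. Since $W=O(k\log k)$, it takes time
$2^{\omega(a,b,c)W}k^{o(k)}$. This also bounds the time to build the
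graph, because $\omega(a,b,c)\ge\max\{a+b,b+c,c+a\}$.
\end{proof}

Stage~2 applies Lemma~\ref{lem:stage2} to each of the $k^{O(1)}$ splits
listed by Lemma~\ref{lem:split}. It takes time $2^{\gamma W}k^{o(k)}$ per
branch, where
\[
\gamma=\tfrac12+\tfrac{\omega}{6}.
\]
Every set of lines that the algorithm returns covers $P$ and has size at
most $k$. If such a cover exists, then the correct branch returns one.

\subsection{Choosing the Threshold}\label{sec:threshold}

By~\eqref{eq:stage1}, the time spent on one vector
$(k_0,\dots,k_\lambda)$ is $2^{V+\gamma W}k^{o(k)}$. The algorithm uses
the threshold $J$ that minimizes $V+\gamma W$. Raising $J$ lets more
lines benefit from the factor $\gamma$, but it increases their weights.

\begin{lemma}\label{lem:threshold}
Let $1/3<\gamma<1$ and $\alpha(\gamma)=(3\gamma)^{-(1-\gamma)/(3\gamma-1)}$.
For every vector $(k_0,\dots,k_\lambda)$ with sum at most $k$, some
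threshold $J$ satisfies $V+\gamma W\le\alpha(\gamma)k\lambda$.
\end{lemma}

\begin{proof}
We choose the threshold at random. Let $\mu=(3\gamma-1)/(1-\gamma)$ and
$s=1-\alpha(\gamma)$, and define
\[
G(x)=\frac{3\gamma(1-x)^\mu-1}{3\gamma-1}\qquad(0\le x\le s).
\]
The function $G$ decreases from $G(0)=1$ to $G(s)=0$, and it satisfies
\begin{equation}\label{eq:ode}
-(1-\gamma)(1-x)G'(x)=3\gamma(1-x)^\mu=1+(3\gamma-1)G(x).
\end{equation}
Draw $t\in[0,s]$ with $\Pr[t\ge x]=G(x)$, and put
$J=\lfloor t\lambda\rfloor$.

Consider a line of phase $j$, and write $x=j/\lambda$. If $x>t$, it
contributes $\lambda(1-x)$ to $V+\gamma W$. If $x\le t$, it contributes
at most $\gamma\lambda(1+2t-3x)$. For $x>s$, the contribution is always
less than $\lambda(1-s)$. For $x\le s$, its expectation is at most
$\lambda f(x)$, where
\[
f(x)=(1-x)(1-G(x))-\gamma\int_x^s(1+2t-3x)\,G'(t)\,dt .
\]
Differentiating and using~\eqref{eq:ode}, we get
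\[
f'(x)=-1-(3\gamma-1)G(x)-(1-\gamma)(1-x)G'(x)=0 .
\]
Hence $f(x)=f(s)=1-s=\alpha(\gamma)$. Summing over the lines shows that
the expectation of $V+\gamma W$ is at most $\alpha(\gamma)k\lambda$.
\end{proof}

Since $2^\lambda<2k$, the total time after kernelization is
$k^{(\alpha(\gamma)+o(1))k}$. Substituting $\gamma=(3+\omega)/6$
completes the proof of Theorem~\ref{thm:lines}.

\section{Covering Rational Points}

For rational input, larger splits can be obtained from the 2-adic
coloring of the plane that is familiar from Monsky's
theorem~\cite{Monsky}. The shape $(\frac13,\frac14,\frac17)$ below, and
its use with rectangular matrix multiplication, are due to Fomin, Peng
and Saurabh~\cite{FPS}. We need a weighted version for an unknown subset,
so we give a proof. The running time relies on the bounds
\begin{equation}\label{eq:mm}
\omega(1,1,1)\le\tfrac94
\qquad\text{and}\qquad
\omega(\tfrac13,\tfrac14,\tfrac17)=\tfrac7{12},
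\end{equation}
as stated in~\cite[Section~1]{FPS}. The first was reported by OpenAI; the
second is due to Uzna\'nski and to Amanov, van den Berg and Zuiddam.

\begin{lemma}\label{lem:rational}
Given a set $L$ of rational lines, one can compute in polynomial time a
list of splits of $L$ that contains, for every $S\subseteq L$ with
nonnegative integer weights, a split of shape $(\frac29,\frac29,\frac29)$
or $(\frac13,\frac14,\frac17)$.
\end{lemma}

\begin{proof}
If $W\le3h$, the split with three empty classes suffices. Next, suppose
that lines of total weight more than $2W/3$ belong to one pencil, that
is, they are concurrent or parallel. Cut the lines of $L$ in this pencil,
in a fixed order, into three intervals of nearly equal weight. Only the
center of the pencil can be exceptional, so we obtain a split of shape
$(\frac29,\frac29,\frac29)$. There are polynomially many splits of this
kind.

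We may now assume that every line has weight at most $W/3$ and every
pencil has weight at most $2W/3$. Represent each line $\ell$ by a
coefficient vector $v_\ell\in\mathbb{Q}^3$, and let $w_\ell$ be its
weight. By Edmonds' description of the base polytope of a
matroid~\cite{Edmonds}, a nonnegative vector is a convex combination of
indicator vectors of bases if its sum on each flat is at most the rank of
that flat, with equality on the ground set. Thus
$(3w_\ell/W)_{\ell\in S}$ is a convex combination of indicator vectors of
linearly independent triples.

Let $\mathrm{val}$ denote the 2-adic valuation. A {\em lattice} $\Lambda$
is the set of combinations of some basis of $\mathbb{Q}^3$ whose
coefficients have odd denominators. Let $\Delta(\Lambda)$ be the
valuation of the determinant of that basis. For $v\ne0$, let
$\nu_\Lambda(v)$ be the largest integer $i$ with $v\in2^i\Lambda$. The
{\em reduction} of $v$ is the class of $2^{-\nu_\Lambda(v)}v$ in
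$\Lambda/2\Lambda\cong\mathbb{F}_2^3$. It is one of the seven points of
the Fano plane. Consider the integer
\[
\Phi(\Lambda)=3\sum_{\ell\in S}w_\ell\,\nu_\Lambda(v_\ell)+W\Delta(\Lambda).
\]
Every independent triple satisfies
$\sum_{i=1}^3\nu_\Lambda(v_i)+\Delta(\Lambda)\le\mathrm{val}\det(v_1,v_2,v_3)$.
Averaging over the convex combination shows that $\Phi$ is bounded above.
Fix a lattice $\Lambda$ that maximizes it.

Let $U$ be a subspace of $\Lambda/2\Lambda$ of dimension $u$, and let
$w(U)$ be the weight of the lines whose reductions lie in $U$. Replacing
$\Lambda$ by the preimage of $U$ raises $\Delta$ by $3-u$. It leaves
$\nu_\Lambda$ unchanged on these lines, and lowers it by one on all
others. So $\Phi$ changes by $3w(U)-uW$, and maximality gives
$w(U)\le uW/3$.

Let $p$ be a heaviest Fano point, and write its weight as $\theta W$,
with $1/7\le\theta\le1/3$. Let $m$ be a heaviest Fano line through $p$.
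Partition $L$ according to whether the reduction equals $p$, lies in
$m\setminus\{p\}$, or lies outside $m$. Three lines from different
classes have independent reductions, hence independent coefficient
vectors, so they are not concurrent. The classes have weights at least
$\theta W$, $(1-\theta)W/3$ and $W/3$. If $\theta\le1/4$, the first two
are at least $W/7$ and $W/4$. Otherwise, they are at least $W/4$ and
$2W/9>W/7$. In a suitable order, the classes form a split of shape
$(\frac13,\frac14,\frac17)$.

It remains to list these splits. The reductions of $S$ span
$\mathbb{F}_2^3$, so $\Lambda$ has a basis
$2^{-s_1}v_1,2^{-s_2}v_2,2^{-s_3}v_3$, where the $v_i$ represent lines of
$S$. If $v=\sum_ic_iv_i$, then the $i$th coordinate of its reduction is
$1$ exactly when $i$ minimizes $\mathrm{val}(c_i)+s_i$. Over all lines of
$L$, the finite values $\mathrm{val}(c_i)$ differ by at most some $R$
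that is polynomial in the input size. Shifting all $s_i$ equally, or
shrinking a gap larger than $R$ between consecutive values to $R+1$,
does not change any of these coordinates. It thus suffices to try all
independent triples from $L$, all $s_i\in\{0,\dots,2R+2\}$, all choices
of $p$ and $m$, and all orders of the classes.
\end{proof}

\begin{theorem}\label{thm:rational}
For rational points, PLC can be solved in time
$O^*(k^{(\alpha'+o(1))k})$, where $\alpha'=(7/18)^{1/11}<0.918$.
\end{theorem}

\begin{proof}
Choose the private lines to be rational. In Stage~2, use the list of
Lemma~\ref{lem:rational}, and try both shapes on each split.
By~\eqref{eq:mm}, we have $\gamma(\frac29,\frac29,\frac29)\le5/6$ and
$\gamma(\frac13,\frac14,\frac17)=6/7$. Now apply
Lemma~\ref{lem:threshold} with $\gamma=6/7$.
\end{proof}

\section{Covering with Hyperplanes and Curves}

We now fix a dimension $d\ge2$; constants in this section may depend on
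$d$. With curves in mind, we allow the cover to be restricted to a family
of {\em admissible} hyperplanes. We assume that, given a flat, one can in
polynomial time find an admissible hyperplane containing it or report
that there is none.

\begin{theorem}\label{thm:hyper}
There is an $\eps_d>0$ such that one can decide in time
$O^*(k^{(d-1-\eps_d)k})$ whether $n$ given points in $\R^d$ can be
covered by $k$ admissible hyperplanes.
\end{theorem}

There may be very many rich hyperplanes, since they can all share one
rich flat of lower dimension. We therefore guess each hyperplane in
several steps, and gain only on the first step. If many hyperplanes of
the cover are rich, this gain suffices. Otherwise, we replace the
triangle of Section~\ref{sec:lines} by a hyperclique.

The {\em rank} of a flat is its dimension plus one; the empty flat has
rank $0$, and a hyperplane has rank $d$. We use three known results.

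\begin{description}
\item[(A)] (Szemer\'edi and Trotter~\cite{ST} for $\rho=2$; Elekes and
T\'oth~\cite{ET} for $\rho>2$.) There is a constant $\beta\in(0,1/2]$
with the following property, for $2\le\rho\le d$. Given $N$ points, there
are $O(N^\rho/r^{\rho+1}+N^{\rho-1}/r^{\rho-1})$ flats of rank $\rho$
that contain at least $r$ of the points, and have at most a $\beta$
fraction of their points in any proper subflat. (The result is stated for
hyperplanes in $\R^\rho$. A generic projection to $\R^\rho$ gives this
form.)

\item[(B)] (Matou\v{s}ek~\cite{Mat}.) For $2\le s<N$, any $N$ points in
$\R^d$ can be partitioned into classes of size at least $s$ and less than
$2s$, each contained in a relatively open simplex, so that every
hyperplane crosses $O((N/s)^{1-1/d})$ of the simplices. A hyperplane
{\em crosses} a simplex if it meets the simplex without containing it.

\item[(C)] For every fixed $q\ge3$, there is a $\kappa_q\in(0,1]$ with
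the following property. Suppose we are given $q$ Boolean arrays, the
$i$th indexed by all coordinates of $\{1,\dots,N\}^q$ except the $i$th.
Then one can decide deterministically, in time $N^{q-\kappa_q+o(1)}$,
whether some $q$-tuple makes all $q$ entries true. This follows from
matrix multiplication for $q=3$. It is due to Chan, Itakura, Ma and Yu
for $q=4$, and to Fischer for $q\ge5$; see~\cite[Section~1.1]{FPS}.
\end{description}

We may assume that $n\le\binom{k+d}{d}=O(k^d)$, by a standard
linear-algebra argument. Regard each point as a linear functional on the
polynomials of degree at most $k$, and keep a basis of these functionals.
A product of $k$ affine functions that vanishes at the retained points
then vanishes at all points. By trying the budgets $1,2,\dots,k$ in turn,
we may also assume that no cover has fewer than $k$ members. Finally, we
assume that $k$ exceeds a suitable constant.

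Let $\delta\in(0,1/2)$ be a constant, to be chosen at the end. Suppose
that $H_1,\dots,H_k$ is a cover. We grow flats $F_i\subseteq H_i$, all
initially empty, and write $Q$ for the current set of points that lie in
no $F_i$. The process runs in phases
$j=\lceil\log_2n\rceil,\dots,\lceil\delta\log_2k\rceil$, in decreasing
order, and each phase has $d$ rounds.

In a round of phase $j$, call a flat $F'$ a {\em good extension} of $F$
if $F\subset F'$, if $|F'\cap Q|\ge\beta^d2^j$, and if every flat $G$
with $F\subseteq G\subsetneq F'$ satisfies
$|G\cap Q|\le\beta|F'\cap Q|$. Simultaneously for all $i$ with
$|H_i\cap Q|\ge2^j$, we replace $F_i$ by a good extension contained in
$H_i$; then we update $Q$. A good extension exists: take the least $\rho$
for which some flat of rank $\rho$ between $F_i$ and $H_i$ contains at
least $\beta^{d-\rho}2^j$ points of $Q$.

Each extension raises the rank. After the $d$ rounds of phase $j$, every
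$H_i$ therefore contains fewer than $2^j$ points of $Q$. Consequently,
$|Q|<k2^{j+1}$ throughout phase $j$, and $|Q|<2k^{1+\delta}$ at the end.
Call $H_i$ {\em rich} if its final flat $F_i$ is nonempty, and let $m$ be
the number of rich hyperplanes. We run two algorithms, one for large $m$
and one for small $m$. Neither accepts unless a cover exists.

\begin{lemma}\label{lem:many}
A cover with $m\ge\delta k$ can be detected in time
$k^{(d-1-\delta^2+o(1))k}$.
\end{lemma}

\begin{proof}
We first guess the whole process. In any round, a flat $F$ has $O(k^i)$
good extensions that raise its rank by $i$. Indeed, each of them is
spanned by $F$ together with any one of at least $(\beta^d2^j/2)^i$
ordered $i$-tuples from $Q$, and there are fewer than $(k2^{j+1})^i$
such tuples in all. In particular, the good extensions can be listed in
polynomial time. For the empty flat we have a better bound. Its good
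extensions have rank at least two, since
$\beta^d2^j\ge\beta^dk^\delta>1$. By~(A), only $O(k^{i-\delta})$ of them
have rank $i$.

The {\em schedule} of a rich hyperplane records how much the rank of its
flat increases in each round. There are $(\log k)^{O(1)}$ schedules. We
guess the number $m_\sigma$ of hyperplanes with each schedule $\sigma$.
Their first flats form a multiset of size $m_\sigma$, drawn from a list
of length at most some $N=O(k^{i-\delta})$, where we take $N\ge k$. This
gives at most $(2N)^{m_\sigma}/m_\sigma!$ choices. All later extensions
are guessed individually. Let $\rho_1,\dots,\rho_m$ be the final ranks,
which are determined by the schedules. By~\eqref{eq:multi}, the number of
branches with given counts $m_\sigma$ is at most
\[
k^{\sum_{i=1}^m(\rho_i-1-\delta)+o(k)} .
\]

We complete each branch by the search of Langerman and Morin~\cite{LM}.
Take a point outside all current flats. Either start a new flat at this
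point, if there are fewer than $k$ flats, or add it to the span of an
existing flat of rank less than $d$. Accept if all points are covered and
every flat lies in an admissible hyperplane. In the correct branch, some
sequence of choices keeps each flat inside its hyperplane $H_i$, and is
accepted. Every sequence has at most $dk$ steps, of which at most
$\sum_{i=1}^m(d-\rho_i)+(d-1)(k-m)$ are additions. An addition can be
made in at most $k$ ways. Multiplying the two bounds gives
$k^{(d-1)k-\delta m+o(k)}$, and we only try counts with $m\ge\delta k$.
\end{proof}

\begin{lemma}\label{lem:few}
There is a constant $\eta\in(0,1)$, independent of $\delta$, such that a
cover with $m<\delta k$ can be detected in time
$k^{(d^2\delta+(1-\eta)(d-1+d\delta)+o(1))k}$.
\end{lemma}

\begin{proof}
The input points on a rich hyperplane span a flat that is determined by
at most $d$ of them. We guess these $m$ flats, in
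$k^{(d^2\delta+o(1))k}$ ways, extend them to admissible hyperplanes, and
delete the covered points. We may require that fewer than $2k^{1+\delta}$
points remain. For each set of at most $d$ remaining points, fix an
admissible hyperplane containing it, if there is one. This gives $O(kB)$
{\em candidates}, where $B=k^{d-1+d\delta}$. In the correct branch, the
remaining points are covered by a set $S$ of $k'=k-m\ge k/2$ candidates.
These are distinct, since no cover has fewer than $k$ members. For
$t\le k$, the number of sets of $t$ candidates is at most $B^t2^{O(k)}$,
by~\eqref{eq:multi}.

Dualize about an origin that lies on no candidate. Apply~(B) to $S$, with
$s=\lfloor k'/q_0\rfloor$ for a large constant $q_0$ that depends only on
$d$. We get $q$ simplices $\Delta_1,\dots,\Delta_q$, with
$q_0/2\le q\le2q_0$, and no hyperplane crosses all of them. Let $A_i$ be
the set of all candidates whose dual points lie in $\Delta_i$. A
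relatively open simplex is an intersection of $O(1)$ open or closed
halfspaces. We can therefore guess $A_1,\dots,A_q$ in polynomially many
ways.

Let $X_i$ consist of $s-1$ members of the $i$th class, and let $D$ be the
rest of $S$. Thus $D$ has a member in every class. If the dual of a point
$p$ contains $\Delta_i$, then $D$ covers $p$. So, for every $p$ not
covered by $D$, the dual of $p$ misses some $\Delta_i$ entirely; that is,
$p$ lies on no member of $A_i$.

The algorithm guesses $D$. It partitions the uncovered points into sets
$P_1,\dots,P_q$ such that $P_i$ meets no member of $A_i$, and abandons
the guess if this is impossible. It then applies~(C), with the $i$th
coordinate ranging over the subsets $X_i\subseteq A_i$ of size $s-1$. The
$i$th array records whether $\bigcup_{j\ne i}X_j$ covers $P_i$. A tuple
makes all $q$ entries true if and only if it completes $D$ to a cover.

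Let $\kappa=\min\{\kappa_q:3\le q\le2q_0\}$. Including the construction
of the arrays, the time spent on all choices of $D$ is at most
\[
B^{k'-q(s-1)}\cdot B^{(q-\kappa)(s-1)}\cdot k^{o(k)}
\le B^{(1-\kappa/q_0)k}k^{o(k)} .
\]
The lemma follows, with $\eta=\kappa/q_0$.
\end{proof}

For sufficiently small $\delta$, the coefficient of $k$ in the exponent
of Lemma~\ref{lem:few} is less than $d-1$. The same is true in
Lemma~\ref{lem:many}, for every $\delta>0$. This proves
Theorem~\ref{thm:hyper}.

\begin{corollary}
One can decide whether $n$ points in the plane can be covered by $k$
circles in time $O^*(k^{(2-\eps_3)k})$, by $k$ possibly degenerate conics
in time $O^*(k^{(4-\eps_5)k})$, and by the graphs of $k$ polynomials of
degree less than $d$ in time $O^*(k^{(d-1-\eps_d)k})$.
\end{corollary}

\begin{proof}
Map $(x,y)$ to $(x,y,x^2+y^2)$, to $(x,y,x^2,xy,y^2)$, or to
$(x,\dots,x^{d-1},y)$, respectively. For conics, let every hyperplane be
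admissible. In the other two cases, admit the hyperplanes that are not
parallel to the last coordinate axis. A set of points lies on one curve
of the given kind exactly when its image lies on one admissible
hyperplane.
\end{proof}

\section{Conclusion}

We have shown that $k^k$ is not the optimal parameter dependence for
point line cover, even up to $o(k)$ in the exponent, and that the same is
true of $k^{(d-1)k}$ for hyperplane cover. Theorem~\ref{thm:lines} needs
only that $\omega<3$. Theorems~\ref{thm:rational} and~\ref{thm:hyper}
also use the recent algebraic results quoted in~\eqref{eq:mm} and~(C).

We have not determined whether PLC can be solved in time
$O^*(k^{o(k)})$. A smaller question concerns the gap between
$\alpha(\gamma)$ and $\gamma$. It arises from covers whose lines differ
greatly in richness, and closing it would give exponents $7/8$ for real
points and $6/7$ for rational points. It is also open whether time
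$O^*(k^{(1-\eps)k})$ can be achieved in polynomial space.

\begin{thebibliography}{99}

\bibitem{ABDN}
Afshani, P., Berglin, E., van Duijn, I., Nielsen, J.S.: Applications of
incidence bounds in point covering problems. In: Proc. 32nd Symposium on
Computational Geometry, pp. 60:1--60:15 (2016)

\bibitem{BFG}
Bentert, M., Fomin, F.V., Golovach, P.A., Saha, S., Seetharaman, S.,
Simonov, K., Upasana, A.: Line cover and related problems. In: Proc.
STACS (2026). arXiv:2512.17268

\bibitem{BB}
Buck, R.C., Buck, E.F.: Equipartition of convex sets. Mathematics
Magazine \textbf{22}, 195--198 (1949)

\bibitem{Ceder}
Ceder, J.G.: Generalized sixpartite problems. Bolet\'in de la Sociedad
Matem\'atica Mexicana \textbf{9}, 28--32 (1964)

\bibitem{CW}
Coppersmith, D., Winograd, S.: Matrix multiplication via arithmetic
progressions. Journal of Symbolic Computation \textbf{9}, 251--280 (1990)

\bibitem{book}
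Cygan, M., Fomin, F.V., Kowalik, \L., Lokshtanov, D., Marx, D.,
Pilipczuk, M., Pilipczuk, M., Saurabh, S.: Parameterized Algorithms.
Springer (2015)

\bibitem{Edmonds}
Edmonds, J.: Submodular functions, matroids, and certain polyhedra. In:
Combinatorial Structures and Their Applications, pp. 69--87. Gordon and
Breach (1970)

\bibitem{ET}
Elekes, G., T\'oth, C.D.: Incidences of not-too-degenerate hyperplanes.
In: Proc. 21st Symposium on Computational Geometry, pp. 16--21 (2005)

\bibitem{FPS}
Fomin, F.V., Peng, J., Saurabh, S.: Exact geometric covering via holes
and hypercliques. arXiv:2612.09663 (2026)

\bibitem{KPR}
Kratsch, S., Philip, G., Ray, S.: Point line cover: The easy kernel is
essentially tight. ACM Transactions on Algorithms \textbf{12}(3) (2016)

\bibitem{LM}
Langerman, S., Morin, P.: Covering things with things. Discrete \&
Computational Geometry \textbf{33}, 717--729 (2005)

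\bibitem{Mat}
Matou\v{s}ek, J.: Efficient partition trees. Discrete \& Computational
Geometry \textbf{8}, 315--334 (1992)

\bibitem{MT}
Megiddo, N., Tamir, A.: On the complexity of locating linear facilities
in the plane. Operations Research Letters \textbf{1}, 194--197 (1982)

\bibitem{Monsky}
Monsky, P.: On dividing a square into triangles. American Mathematical
Monthly \textbf{77}, 161--164 (1970)

\bibitem{NP}
Ne\v{s}et\v{r}il, J., Poljak, S.: On the complexity of the subgraph
problem. Commentationes Mathematicae Universitatis Carolinae
\textbf{26}, 415--419 (1985)

\bibitem{ST}
Szemer\'edi, E., Trotter, W.T.: Extremal problems in discrete geometry.
Combinatorica \textbf{3}, 381--392 (1983)

\bibitem{WLC}
Wang, J., Li, W., Chen, J.: A parameterized algorithm for the
hyperplane-cover problem. Theoretical Computer Science \textbf{411},
4005--4009 (2010)

\bibitem{W}
Williams, R.: A new algorithm for optimal 2-constraint satisfaction and
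its implications. Theoretical Computer Science \textbf{348}, 357--365
(2005)

\end{thebibliography}
\end{document}
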